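# A short proof of the existence of asymmetric vortex pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassainia and Hmidi proved that the planar Euler equation has rotating and translating pairs of small, strictly convex vortex patches of unequal sizes. We give a short, self-contained proof. The unknowns are the Schwarz functions of the two boundaries, on which the exterior stream function depends linearly. Steadiness becomes an explicit equation between Laurent series, with no integral operator in it. One application of the implicit function theorem gives both the rotating and the translating pairs.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and write gradients as complex numbers. The Euler equation is
$$\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=i\nabla\psi,\qquad \psi=\tfrac1{2\pi}\log|\cdot|*\omega .$$
We consider initial data
$$\omega=\frac{\gamma_1}{r_1^2}\mathbf 1_{P_1}+\frac{\gamma_2}{r_2^2}\mathbf 1_{P_2},\qquad P_1=r_1D_1,\quad P_2=d-r_2D_2, \tag{1}$$
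where the $D_j$ are domains with $0\in D_j\subset B(0,2)$.

**Theorem A** (Hassainia–Hmidi [5, Theorem 1.1]). *Let $b_1,b_2>0$, $d>2(b_1+b_2)$ and $r_j=\varepsilon b_j$. There is $\varepsilon_0>0$ such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

1. *If $\gamma_1+\gamma_2\ne0$, there are strictly convex $C^1$ domains $D_1,D_2$ for which (1) rotates uniformly.*
2. *Given $\gamma_1$, there are $\gamma_2=\gamma_2(\varepsilon)$ and strictly convex $C^1$ domains $D_1,D_2$ for which (1) translates uniformly.*

### Previous work

Turkington [12] and Keady [9] constructed symmetric pairs by variational methods, and Wan [13] treated more general rotating systems. Hmidi and Mateu [8] obtained strictly convex symmetric pairs by applying the implicit function theorem to the contour dynamics equation, written in terms of a conformal map. Theorem A was proved by their method. Hassainia and Wheeler [7] extended the method to all nondegenerate point vortex equilibria, which gives another construction of asymmetric pairs. García's survey [4] has a recent streamlined account of the symmetric case. Long, Wang and Zeng [10] gave a related perturbative construction in bounded domains.

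The main analytic work in the contour dynamics proofs is to show that a nonlinear singular integral operator is $C^1$ between Hölder spaces. The paper [5] imports this step from [8]. Convexity needs control of one more derivative, and [5] treats rotation and translation with different functionals.

### What is new

Our contribution is a proof that needs none of these steps. It uses no conformal maps, Hölder spaces or singular integral estimates. Its tools are elementary complex analysis and the implicit function theorem in Banach spaces. It gives Theorem A in the following more precise form.

**Theorem 1.** *Let $\gamma_1,\gamma_2\in\mathbb R\setminus\{0\}$. There is $r_0>0$, depending only on $\gamma_2/\gamma_1$, with the following property. Whenever $0<r_1,r_2<r_0d$, there are domains $D_1,D_2\subset B(0,2)$ and a number $\kappa>0$ such that the Euler solution with data (1) moves with the rigid velocity field*
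$$V(x)=\frac{i\kappa}{2d^2}\big(\gamma_1x+\gamma_2(x-d)\big).$$
*Each $D_j$ has area $\pi$ and centroid $0$, is symmetric about the real axis, and is bounded by a real-analytic curve of positive curvature. As $r_1/d,\,r_2/d\to0$, we have $\kappa\to1$, and the boundaries tend to the unit circle in $C^2$.*

If $\gamma_1+\gamma_2\neq0$, then $V$ is the rotation about $\gamma_2d/(\gamma_1+\gamma_2)$ with angular velocity $\kappa(\gamma_1+\gamma_2)/(2d^2)$. If $\gamma_2=-\gamma_1$, it is the translation with velocity $i\kappa\gamma_1/(2d)$.

**Theorem 1 implies Theorem A.** Take $\varepsilon_0=r_0$, and in part 2 take $\gamma_2(\varepsilon)=-\gamma_1$. This $\varepsilon_0$ is independent of $b_1,b_2,d$. If $\gamma_1\gamma_2=0$, take discs: then $\omega$ is a single circular vortex or zero, and the statement is trivial.

As in the proof in [5], we have fixed the $\gamma_j$ before choosing $\varepsilon_0$. Since Theorem A does not prescribe the areas, this dependence can also be removed. In part 2 the ratio $\gamma_2/\gamma_1$ is always $-1$. In part 1, choose $s_j\in(0,1]$ with $s_2^2\gamma_2=\pm2s_1^2\gamma_1$, apply Theorem 1 to the parameters $(s_j^2\gamma_j,\,s_jr_j)$, and use the domains $s_jD_j$.

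Section 2 is the entire proof of Theorem 1. Section 3 adds asymptotics and local uniqueness, which are not needed for either theorem.

**Borrowed ideas.** The Schwarz function of an analytic curve is the holomorphic function that equals $\bar z$ on the curve [3]. Its relation to the velocity of a patch is classical and has been used to study explicit flows; see for example [1, 11]. Lemma 2 is a version of that relation. The scaling of the perturbation by $r_j$ is taken from [8]. Step 5 is the usual argument for conservation of impulse.

## 2. Proof of Theorem 1

By rescaling space and time we may take $d=1$. Multiplying $\omega$ by a constant only rescales time, so $r_0$ will depend only on $\gamma_2/\gamma_1$. Throughout, $j\in\{1,2\}$, $k=3-j$ and $r=(r_1,r_2)$.

For $\lambda=(\lambda_1,\lambda_2)\in\mathbb R^2$ put
$$Q(x)=\lambda_1|x|^2+\lambda_2|x-1|^2,\qquad V=\tfrac i4\nabla Q=\tfrac i2\big(\lambda_1x+\lambda_2(x-1)\big).$$
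The field $V$ generates a rigid motion. Suppose that the boundaries are smooth and that
$$4\psi-Q\ \text{ is constant on each of }\partial P_1,\ \partial P_2. \tag{2}$$
Then the continuous, divergence-free field $v-V$ is tangent to both boundaries, so $\operatorname{div}((v-V)\omega)=0$. The Biot–Savart law commutes with rigid motions. Hence $\omega$, carried along by $V$, solves the Euler equation.

It therefore suffices to achieve (2) with $\lambda_j=\kappa\gamma_j$. Use the coordinate $x=r_1z$ near $P_1$ and $x=1-r_2z$ near $P_2$, and put
$$N_D(z)=\frac1\pi\int_D\log|z-\zeta|^2\,dA(\zeta).$$
In the $j$-th coordinate, $4\psi-Q$ equals, up to an additive constant,
$$\gamma_jN_{D_j}(z)+\gamma_kN_{D_k}\Big(\frac{1-r_jz}{r_k}\Big)+2\lambda_kr_j\operatorname{Re}z-(\lambda_1+\lambda_2)r_j^2|z|^2. \tag{3}$$

### Step 1. The potential in terms of the Schwarz function

Let $\mathcal B$ be the space of Laurent series $f=\sum_{n\in\mathbb Z}a_nz^n$ with real coefficients and
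$$\|f\|=\sum_{n\ge0}2^n|a_n|+\sum_{n\ge1}4^n|a_{-n}|<\infty .$$
The weight of $z^n$ is its maximum modulus on the annulus $\frac14\le|z|\le2$. So $\mathcal B$ is a Banach algebra, and $|f(z)|\le\|f\|$ on that annulus. Put
$$X=\{f\in\mathcal B:\ a_0=a_{-1}=0\},\qquad M_f(t)=\sum_{n\ge2}\frac{a_{-n}}n\,t^n\quad(|t|\le4).$$

**Lemma 2.** *Let $f\in X$, and let $D\ni0$ be the interior of a smooth Jordan curve lying in $\frac12<|z|<2$. Suppose that $\bar z=(1+f(z))/z$ on $\partial D$. Then $D$ has area $\pi$ and centroid $0$, and*
$$N_D(z)=\log|z|^2-2\operatorname{Re}M_f(1/z)\qquad\text{for all }z\in\mathbb C\setminus D .$$

*Proof.* By Green's formula, for $n\ge0$,
$$\frac1\pi\int_Dz^n\,dA=\frac1{2\pi i}\oint_{\partial D}z^n\bar z\,dz=\frac1{2\pi i}\oint_{\partial D}z^{n-1}(1+f)\,dz=\begin{cases}1,&n=0,\\ a_{-n},&n\ge1.\end{cases}$$
This gives the area and the centroid. Expanding $\log(1-\zeta/z)$ gives the formula for large $|z|$. Both sides of the formula are harmonic in the connected set $\mathbb C\setminus\overline D$ and continuous up to $\partial D$, so they agree on $\mathbb C\setminus D$. ∎

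We look for boundaries on which $\bar z=(1+r_jf_j(z))/z$, with $f_j\in X$. Write $M_j=M_{f_j}$, let $c_j\in\mathbb R$, and define
$$\begin{aligned}
G_k(x)&=\log(1-x)-r_kM_k\Big(\frac{r_k}{1-x}\Big),\\
H_j(z)&=-\gamma_jr_jM_j(1/z)+\gamma_k\big[G_k(r_jz)-G_k(0)\big]+\lambda_kr_jz,\\
\Psi_j(z,y)&=\gamma_j\log(1+y)+H_j(z)+H_j\Big(\frac{1+y}z\Big)-(\lambda_1+\lambda_2)r_j^2(1+y)+r_jc_j .
\end{aligned}$$
When $y=|z|^2-1$ we have $(1+y)/z=\bar z$, and the two $H_j$ terms add up to $2\operatorname{Re}H_j(z)$. So if both boundaries have the desired form, Lemma 2 shows that
$$\text{the function (3) equals }\ \Psi_j(z,|z|^2-1)+\text{const}\ \text{ on }\partial D_j. \tag{4}$$

We now set the domains aside and solve, for $(f_1,f_2,\lambda,c)\in X^2\times\mathbb R^2\times\mathbb R^2$, the equations
$$\boxed{\ \Psi_j\big(z,\,r_jf_j(z)\big)=0\quad\text{in }\mathcal B,\qquad j=1,2.\ } \tag{5}$$

### Step 2. Solving the equations

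Let $\|f_j\|<1$ and $|r_j|<\frac1{10}$ for both $j$, and put $S_j=(1+r_jf_j)/z$. We first check that the left side of (5) is an analytic $\mathcal B$-valued function of $(r,f_1,f_2,\lambda,c)$.

The map $f\mapsto M_f(1/z)$ is bounded and linear. Since $|a_{-n}|\le4^{-n}\|f\|$, the series $M_f(g)$ is analytic in $(f,g)\in\mathcal B\times\mathcal B$ for $\|g\|<4$. The series $\log(1-g)$ and $(1-g)^{-1}$ are analytic for $\|g\|<1$. All arguments occurring in (5) lie in these ranges: from $\|z\|=2$ and $\|1/z\|=4$ we get
$$\|r_jf_j\|<\tfrac1{10},\qquad\|1/S_j\|<3,\qquad \|r_jz\|,\ \|r_jS_j\|<\tfrac12,$$
and $\|r_k/(1-g)\|<\frac15$ when $\|g\|<\frac12$. This proves analyticity. The bound on $1/S_j$ is the reason for choosing an annulus that is not invariant under $z\mapsto 1/z$.

The left side of (5) vanishes identically when $r_j=0$. It therefore equals $r_jF_j$ with $F_j$ analytic. Differentiating in $r_j$ at $r=0$ gives
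$$F_j\big|_{r=0}=L(\gamma_jf_j,\ \lambda_k-\gamma_k,\ c_j),$$
where
$$L(f,\ell,c)=f-M_f(1/z)-M_f(z)+\ell\,(z+1/z)+c .$$
The operator $L:X\times\mathbb R^2\to\mathcal B$ is an isomorphism. Indeed, comparing coefficients shows that $L(f,\ell,c)=\sum g_nz^n$ has the unique solution
$$c=g_0,\quad \ell=g_{-1},\quad a_1=g_1-g_{-1},\qquad a_{\pm n}=g_{\pm n}+\frac{g_{-n}}{n-1}\quad(n\ge2),$$
and these formulas define a bounded operator.

By the implicit function theorem, the system $F_1=F_2=0$, and hence (5), has a solution for all small $r$. It is analytic in $r$, and at $r=0$ it is $f_j=0$, $\lambda_j=\gamma_j$, $c_j=0$. From now on we use this solution, with $r_1,r_2>0$ small.

### Step 3. The domains

On the set $\{\frac12<|z|<2,\ |y|<\frac12\}\subset\mathbb C^2$, both $z$ and $(1+y)/z$ have modulus between $\frac14$ and $3$. So $\Psi_j$ is holomorphic there, and
$$\Psi_j(z,y)=\gamma_j\log(1+y)+O(r_j)\quad\text{uniformly.} \tag{6}$$
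By Cauchy's estimates, the real-valued function $\gamma_j^{-1}\Psi_j(z,|z|^2-1)$ equals $\log|z|^2+O(r_j)$ in $C^2$ on the annulus $\frac34\le|z|^2\le\frac54$. It thus has positive radial derivative and changes sign along each ray. Its zero set in this annulus is a real-analytic curve
$$|z|=R_j(\theta),\qquad R_j=1+O(r_j)\ \text{ in }C^2 .$$
Let $D_j$ be the interior of this curve. The curvature is $1+O(r_j)>0$, so $D_j$ is strictly convex. The defining function is invariant under $z\mapsto\bar z$, so $D_j$ is symmetric about the real axis. Also $D_j\subset B(0,2)$, so $P_1$ and $P_2$ have disjoint closures.

### Step 4. The pair is steady

Fix $z\in\partial D_j$. By (6) and Rouché's theorem, $y\mapsto\Psi_j(z,y)$ has exactly one zero in $|y|<\frac14$. The number $|z|^2-1$ is such a zero, by the definition of $D_j$. So is $r_jf_j(z)$, by (5). The two are therefore equal:
$$\bar z=\frac{1+r_jf_j(z)}z\qquad\text{on }\partial D_j .$$
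Lemma 2 now applies to both domains. They have area $\pi$ and centroid $0$, and (4) holds. Since $\Psi_j(z,|z|^2-1)=0$ on $\partial D_j$, this proves (2).

### Step 5. The motion

The function (3) is $C^1$ and constant on $\partial D_j$, so its $\partial_z$-derivative has integral zero over $D_j$. The first term of (3) contributes nothing, because the kernel $1/(z-\zeta)$ is antisymmetric. The last term contributes nothing, because the centroid is $0$. The two middle terms give
$$\lambda_k=\kappa\gamma_k,\qquad \kappa=\frac1{\pi^2}\int_{D_1}\int_{D_2}\frac{dA(\zeta)\,dA(z)}{1-r_1z-r_2\zeta}, \tag{7}$$
with the same $\kappa$ for $k=1,2$. Finally, $\kappa=\lambda_k/\gamma_k$ is real and tends to $1$ as $r\to0$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Complements

We keep $d=1$ and put $\delta_j=\gamma_k/\gamma_j$.

### Asymptotics

**Proposition 3.** *The functions $f_j$ and the number $\kappa$ are convergent power series in $(r_1,r_2)$, and*
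$$R_j(\theta)=1+\delta_jr_j^2\cos2\theta+O(|r|^3),\qquad \kappa=1+\delta_1r_1^4+\delta_2r_2^4+O(|r|^5).$$
*In particular, for $r_j=\varepsilon b_j$ with $b_j$ fixed and $\varepsilon$ small, neither patch is a disc.*

*Proof.* Analyticity was shown in Step 2. At $f_1=f_2=0$, $\lambda=(\gamma_1,\gamma_2)$, $c=0$ we have
$$F_j=-\tfrac12\gamma_kr_j(z^2+z^{-2})-(\gamma_1+\gamma_2)r_j+O(r_j^2).$$
The formula for $L^{-1}$ then gives $f_j=\delta_jr_j(z^2+z^{-2})+O(|r|^2)$. The expansion of $R_j$ follows from $|z|^2=1+r_jf_j(z)$.

By the proof of Lemma 2, the moment $\frac1\pi\int_{D_j}z^n\,dA$ is $0$ for $n=1$, is $\delta_jr_j^2+O(|r|^3)$ for $n=2$, and is $O(|r|^2)$ uniformly for $n\ge3$. Expanding the integrand of (7) in a geometric series gives the formula for $\kappa$. ∎

The paper [5] normalizes $D_j$ by its conformal radius and centre, whereas we use its area and centroid. This is why $\gamma_2(\varepsilon)$ and the centre of rotation vary with $\varepsilon$ there and are constant here. We do not recompute the higher-order conformal expansions given in [5].

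### Local uniqueness

Step 2 gives local uniqueness of the Laurent series. In fact uniqueness holds with no smoothness or symmetry assumption on the domains.

**Proposition 4.** *For every $\Lambda>1$ there is $\eta>0$ with the following property. Let $\Lambda^{-1}\le|\gamma_j|\le\Lambda$ and $0<r_j<\eta$. Then (2) has at most one solution $(D_1,D_2,\lambda)$ such that $|\lambda|\le\Lambda$ and each $D_j$ has area $\pi$, has centroid $0$, and is bounded by a continuous polar graph $R_j$ with $\|R_j-1\|_\infty<\eta$.*

*Proof.* Take two solutions, and mark the second with tildes. Put
$$\rho_j=(R_j-\tilde R_j)/r_j,\qquad \ell=\lambda-\tilde\lambda,\qquad \Delta=\|\rho_1\|_\infty+\|\rho_2\|_\infty+|\ell| .$$
Below, $o(\cdot)$ refers to $\eta\to0$ and is uniform in $\theta$ and in the solutions. Let $z=R_j(\theta)e^{i\theta}$ and $\tilde z=\tilde R_j(\theta)e^{i\theta}$.

Write (3) as $\gamma_jN_{D_j}(z)+E_j(r_jz)$. For $|x|\le2r_j$ we have $\nabla E_j=O(1)$. We also have $\nabla(E_j-\tilde E_j)=2\ell_k+o(\Delta)$ there, since $D_k$ and $\tilde D_k$ differ by a set of area $O(r_k\Delta)$. Hence
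$$r_j^{-1}\big[E_j(r_jz)-\tilde E_j(r_j\tilde z)\big]=\text{const}+2\ell_k\cos\theta+o(\Delta).$$

The bound $\int_W|z-\zeta|^{-1}dA(\zeta)\le C|W|^{1/2}$ shows that $\nabla N_{D_j}$ tends uniformly to $\nabla N_{B(0,1)}$, which is $2z$ on the unit circle. So
$$r_j^{-1}\big[N_{D_j}(z)-N_{D_j}(\tilde z)\big]=2\rho_j(\theta)+o(\Delta).$$

In polar coordinates,
$$\begin{aligned}
r_j^{-1}\big[N_{D_j}-N_{\tilde D_j}\big](\tilde z)&=\frac1{\pi r_j}\int_0^{2\pi}\!\!\int_{\tilde R_j(\alpha)}^{R_j(\alpha)}\log|\tilde z-te^{i\alpha}|^2\,t\,dt\,d\alpha\\
&=\frac1\pi\int_0^{2\pi}\log|e^{i\theta}-e^{i\alpha}|^2\rho_j(\alpha)\,d\alpha+o(\Delta).
\end{aligned}$$
The last step is dominated convergence in the variable $\theta-\alpha$, using $|se^{i\theta}-te^{i\alpha}|^2=(s-t)^2+st\,|e^{i\theta}-e^{i\alpha}|^2$.

Subtracting the conditions (2) for the two solutions therefore gives
$$\gamma_jT\rho_j+\ell_k\cos\theta=\text{const}+o(\Delta),$$
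where $T$ multiplies the Fourier mode $n\ne0$ by $1-1/|n|$ and fixes constants. The modes $\pm1$ give $\ell_k=o(\Delta)$.

On the modes $|n|\ge2$, the inverse of $T$ has multiplier $1+1/(|n|-1)$. It is the identity plus convolution with an $L^2$ function, so it is bounded in the supremum norm. This part of $\rho_j$ is thus $o(\Delta)$. The modes $0,\pm1$ of $\rho_j$ are also $o(\Delta)$, because the area and centroid conditions give
$$\int(R_j^2-\tilde R_j^2)\,d\theta=\int(R_j^3-\tilde R_j^3)e^{i\theta}\,d\theta=0 .$$
Altogether $\Delta=o(\Delta)$, so $\Delta=0$ when $\eta$ is small. ∎

The domains constructed in [5] are symmetric about the real axis and tend to the disc in $C^1$. Recentre them at their centroids and rescale them to area $\pi$, adjusting $\gamma_j$, $r_j$ and $d$ accordingly. Proposition 4 then shows that, for small $\varepsilon$, they coincide with the pairs constructed in Section 2.
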